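\documentclass{article}
\usepackage{amssymb,amsmath}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\card{{\rm card\,}}
\def\GCD{{\rm GCD}}
\def\LCM{{\rm LCM}}
\def\pr{\noindent{\it Proof. }}
\def\qed{\hfill$\square$\medskip}
\newtheorem{main}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{On polynomials sharing preimages of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_1,f_2$ be complex polynomials of degrees $d_1\le d_2$, and let $K_1,K_2$ be compact sets with $f_1^{-1}\{K_1\}=f_2^{-1}\{K_2\}=K$. Pakovich proved that this equality comes from an identity $g_1\circ f_1=g_2\circ f_2$ if $K$ has at least $\LCM(d_1,d_2)$ points. We show that $34d_2$ points are enough. Thus it suffices that $K_2$ has $35$ points, whatever the degrees are. Two points do not suffice. For large degrees we lower $35$ to $5$, and to $3$ if moreover $d_2\ge 7d_1$.
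\end{abstract}

\section{Introduction}
Let $f_1(z),f_2(z)$ be non-constant complex polynomials of degrees $d_1\le d_2$, and let $d=\GCD(d_1,d_2)$. This paper concerns the equation
\begin{equation}\label{1}
f_1^{-1}\{K_1\}=f_2^{-1}\{K_2\}=K,
\end{equation}
where $K_1,K_2\subset\C$ are non-empty compact sets. We write $k_i=\card K_i$. Since $f_i'$ has $d_i-1$ zeros, for finite sets we have
\begin{equation}\label{card}
(k_i-1)d_i<\card K\le k_id_i .
\end{equation}
In particular, $k_1\ge k_2$.

The study of \eqref{1} began with a question of Yang \cite{y} about polynomials of equal degrees and $K_1=K_2=\{-1,1\}$. It was answered in \cite{p1}, \cite{opz}, where $\{-1,1\}$ is replaced by any compact set with more than one point. Dinh \cite{d1}, \cite{d2} treated arbitrary degrees when $K_1=K_2$ is infinite.

The general equation was considered by Pakovich \cite{p}. Call a solution of \eqref{1} {\it standard} if there are polynomials $g_1,g_2$ of degrees $d_2/d$, $d_1/d$ and a compact set $K_3$ such that
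\begin{equation}\label{2}
g_1\circ f_1=g_2\circ f_2,
\end{equation}
\begin{equation}\label{3}
K_1=g_1^{-1}\{K_3\},\qquad K_2=g_2^{-1}\{K_3\}.
\end{equation}
Ritt's theory lists these solutions explicitly (see theorem \ref{ritt} below). Theorem 1 of \cite{p} says that {\it every solution with $\card K\ge\LCM(d_1,d_2)$ is standard}. The result is quoted with the same bound in the recent paper \cite{p25}, and we know of no improvement of it.

For coprime degrees this bound is $d_1d_2$, so it asks for about $d_1$ points in $K_2$. Our main result replaces this requirement by one that does not depend on the degrees.

\begin{main}\label{t1}
Every solution of \eqref{1} with $\card K\ge 34\,d_2$ is standard. In particular, every solution with $k_2\ge35$ is standard.
\end{main}

Some condition is necessary, since any two polynomials with the same set of zeros satisfy \eqref{1} with $K_1=K_2=\{0\}$. By theorem \ref{t4} below, the best possible condition on $k_2$ is at least $k_2\ge3$, that is, $\card K>2d_2$. For large degrees we come close to it. Recall that $W$ is a {\it right factor} of $f$, and $f$ is a {\it left multiple} of $W$, if $f=u\circ W$ for a non-constant polynomial $u$.

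\begin{main}\label{t2}
Let $W$ be a common right factor of $f_1,f_2$ of maximal degree, and suppose that $d_1\ge1000\deg W$ (for example, $d_1\ge 1000d$). Then a solution of \eqref{1} is standard in each of the following cases:

\smallskip\noindent 1) $k_2\ge5$;\qquad 2) $k_2=4$ and $k_1\ge7$;\qquad 3) $k_2=3$ and $k_1\ge15$.
\end{main}

\begin{corollary}\label{c1}
If $d_1\ge1000\deg W$ and $d_2\ge7d_1$, then every solution of \eqref{1} with $k_2\ge3$ is standard.
\end{corollary}

For $K_1=K_2$, theorem \ref{t1} allows us to drop the assumption of equal degrees from the result of \cite{p1}, \cite{opz} for all sufficiently large finite sets.

\begin{main}\label{t3}
Let $T\subset\C$ be a finite set with at least $35$ points. If non-constant polynomials $f_1,f_2$ satisfy $f_1^{-1}\{T\}=f_2^{-1}\{T\}$, then $f_2=\sigma\circ f_1$ for a linear function $\sigma$ with $\sigma\{T\}=T$.
\end{main}

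Finally, we show that the order of magnitude in theorem \ref{t1} is correct.

\begin{main}\label{t4}
For every $m\ge4$ equation \eqref{1} has a non-standard solution with $d_1=m$, $d_2=m+1$, $K_1=K_2=\{-1,1\}$ and $\card K=2d_2-2$.
\end{main}

Thus the best constant in place of $34$ lies between $2$ and $34$. We do not determine it. In particular, we leave open whether $k_2\ge3$ always suffices. In the range of theorem \ref{t2} this question is reduced to fifteen pairs $(k_1,k_2)$.

The bound of \cite{p} comes from the uniqueness of the polynomial of least deviation. We use that bound, but our argument is geometric. The curve $(f_1(z),f_2(z))$ meets the vertical and horizontal lines of the grid $K_1\times K_2$ only at the points of the grid. An inequality of Bogomolov--Miyaoka--Yau type shows that the degree of such a curve cannot be large compared with the size of the grid, and this gives theorem \ref{t2}. To treat all degrees we apply the inequality to another curve, the image of $f_1(z)=f_1(w)$ under $(f_2(z),f_2(w))$, or to its analogue with the indices exchanged. We show that one of these two curves has large degree unless \eqref{2} is solvable.

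In the second section we prove the inequality for curves passing through a grid. In the third section we recall the solutions of \eqref{2} and measure how far a pair $f_1,f_2$ is from being one. Theorems \ref{t1}, \ref{t2} and corollary \ref{c1} are proved in the fourth section, and theorems \ref{t3}, \ref{t4} in the fifth.

\section{Curves passing through a grid}
Let $X$ be a smooth complex projective surface, $D$ a reduced divisor with simple normal crossings, and $\Gamma$ a reduced curve with no component in $D$. Put $K_D=K_X+D$, where $K_X$ is the canonical divisor. Denote the Euler characteristic by $e$, and let $e_\Gamma$ be the Euler characteristic of the normalization of $\Gamma$ with the points over $D$ deleted. Set
$$
\Phi(\alpha)=\frac{\alpha^2}{2}\left(\Gamma^2+3K_D\Gamma+3e_\Gamma\right)-\alpha\left(2K_D\Gamma+3e_\Gamma\right)+3e(X\setminus D)-K_D^2 .
$$
We use two known results. The first is Sabatino's logarithmic version \cite[Theorem 1.1(i)]{s} of an inequality of Miyaoka \cite{m}. The second is the normal crossing case of Langer's inequality \cite[Theorem 0.1]{l}.

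\begin{theorem}\label{sab}
If $K_D$ is $\Q$-effective and $\Gamma$ is irreducible, then $\Phi(\alpha)\ge0$ for all $\alpha\in[0,1]$.
\end{theorem}

\begin{theorem}\label{lan}
Suppose that $D+\Gamma$ has normal crossings and that $\Gamma$ has $\delta$ nodes. If $\alpha\in[0,1]$ is rational and $K_D+\alpha\Gamma$ is $\Q$-effective, then
$$(K_D+\alpha\Gamma)^2\le3\left(e(X\setminus D)-\alpha e_\Gamma+\alpha^2\delta\right).$$
\end{theorem}

We also need reducible curves with arbitrary singularities, but only for one value of $\alpha$. The proof follows the inequality along a resolution, as is done for $\alpha=1$ in \cite{b}.

\begin{lemma}\label{red}
If $K_D$ is $\Q$-effective, then $\Phi(3/5)\ge0$ for every reduced $\Gamma$.
\end{lemma}

\pr If $D+\Gamma$ has normal crossings, then $2\delta=\Gamma^2+K_D\Gamma+e_\Gamma$ by adjunction, and theorem \ref{lan} says exactly that $\Phi(\alpha)\ge0$.

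In general we reach this situation by blowing up, one at a time, the points where $D+\Gamma$ does not have normal crossings. Each time we replace $\Gamma,D$ by their strict transforms and add the exceptional curve $E$ to $D$. If the center lies on $i$ components of $D$, then $K_D$ is replaced by its pullback plus $(2-i)E$, so it remains $\Q$-effective. It is enough to check that the whole process does not increase
$$50\,\Phi(3/5)=9\Gamma^2-33K_D\Gamma-63e_\Gamma+150e(X\setminus D)-50K_D^2 .$$
Let $\Gamma$ have multiplicity $\mu$ and $b\le\mu$ branches at the center. For $i=2,1,0$ the increment of this quantity is, respectively,
$$-9\mu^2,\qquad 50-33\mu-9\mu^2,\qquad 50-66\mu-9\mu^2+63b .$$
Since $\mu\ge2$ when $i=0$, the increment is positive in only two cases, and in both it equals $8$.

In the first case $i=\mu=1$. Then $\Gamma$ is tangent to $D$, and its strict transform passes through a node of the new $D$. Blowing up this node contributes $-9$. In the second case $i=0$ and $\mu=b=2$. Then the two branches are tangent, and their strict transforms meet on $E$. Blowing up this point contributes $-52$. So the total increment is not positive. \qed

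Now let $\Gamma\subset\C^2$ be a reduced curve such that the coordinates $x,y$ are non-constant on each component. Regard $x,y$ as meromorphic functions on the compact, possibly disconnected, normalization $\tilde\Gamma$, and let $m\le n$ be their degrees. Let $A,B\subset\C$ be sets with $k$ and $l$ points. We say that $\Gamma$ is {\it adapted} to $A\times B$ if $x^n$ and $y^m$ have the same polar divisor and
$$x^{-1}\{A\}=y^{-1}\{B\}=S\subset\tilde\Gamma .$$

For such a curve put $N=\card S$. Then $r=km-N$ and $s=ln-N$ are the numbers of critical points of $x$ and $y$ in $S$. Let $q_x,q_y$ be the numbers of their critical points outside $S$ and the poles, and put $q=q_x+q_y$. Critical points are always counted with multiplicities. Let $-\chi$ be the Euler characteristic of $\tilde\Gamma$ with $S$ and the poles deleted. The Riemann--Hurwitz formula gives
\begin{equation}\label{rh}
\chi=(k-1)m+q_x=(l-1)n+q_y .
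\end{equation}
Finally, put $j=\lceil n/m\rceil$ and
$$
\Psi(\alpha)=\frac{\alpha^2}{2}\left(mn-\frac{N^2}{kl}+3(\chi-q)\right)-\alpha(\chi-2q)+(k-2)(l-2)+j .
$$

\begin{proposition}\label{grid}
Let $\Gamma$ be adapted to $A\times B$. Suppose that either $\Gamma$ is irreducible and $0\le\alpha\le1$, or $\alpha=3/5$. If $k,l\ge2$, then
\begin{equation}\label{I}
\Psi(\alpha)\ge0 .
\end{equation}
If $k,l\ge4$, then also
\begin{equation}\label{II}
\Psi(\alpha)+kl-\alpha N+\left(3\alpha-\tfrac32\alpha^2\right)(r+s)\ge0 .
\end{equation}
\end{proposition}

\pr The closure of $\Gamma$ in $\P^1\times\P^1$ has self-intersection $2mn$. It meets the lines $x=\infty$ and $y=\infty$ only at $(\infty,\infty)$. Blow up this point, and go on blowing up the node of the total transform of these two lines through which $\Gamma$ passes, as long as there is one. On all branches at infinity the orders of the poles of $x,y$ are proportional to $m,n$. Hence the multiplicities of $\Gamma$ at the centers are given by the Euclidean algorithm for $m,n$, and the sum of their squares is $mn$. The strict transforms $L_1,L_2$ of $x=\infty$, $y=\infty$ are disjoint from $\Gamma$ and from each other, and $L_1^2=-1$, $L_2^2=-j$.

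Next blow up the $kl$ points of $A\times B$, and call the resulting surface $X$. The sum $N_1$ of the multiplicities of $\Gamma$ at these points is at least $N$. So on $X$ the Cauchy inequality gives
$$\Gamma^2\le mn-\frac{N^2}{kl}.$$

Let $D_0$ be the reduced total transform of the lines $x=a$, $y=b$, where $a\in A\cup\{\infty\}$, $b\in B\cup\{\infty\}$. We have blown up only nodes. Therefore $K_X+D_0$ is the pullback of $(k-1)V+(l-1)H$, where $V,H$ are the classes of a vertical and a horizontal line.

Take $D=D_0-L_1-L_2$. Then $K_D$ is the pullback of $(k-2)V+(l-2)H$ plus an effective divisor, so it is $\Q$-effective. The curves $L_1,L_2$ meet $D$ at $l+1$ and $k+1$ points. Hence
\begin{align*}
e(X\setminus D)&=(k-1)(l-1)-(k-1)-(l-1),\\
K_D^2&=2(k-1)(l-1)-2(k-1)-2(l-1)-1-j,
\end{align*}
and $3e(X\setminus D)-K_D^2=(k-2)(l-2)+j$. Moreover $e_\Gamma=-\chi$, and $K_D\Gamma=2\chi-q$ by \eqref{rh}. Thus $\Phi(\alpha)\le\Psi(\alpha)$, and \eqref{I} follows from theorem \ref{sab} or lemma \ref{red}.

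To obtain \eqref{II}, remove from $D$ also the $kl$ exceptional curves over $A\times B$. The divisor
$$\frac{k-2}{k}\sum_{a\in A}\{x=a\}+\frac{l-2}{l}\sum_{b\in B}\{y=b\}$$
has multiplicity at least one at each point of $A\times B$, so $K_D$ is still $\Q$-effective. The removal preserves $e(X\setminus D)$, lowers $K_D^2$ by $kl$, and lowers $K_D\Gamma$ by $N_1$. It raises $e_\Gamma$ by the number $N_0$ of points of $S$ at which the local degrees $\nu_x,\nu_y$ of $x,y$ are equal. So $\Phi(\alpha)$ changes by
$$kl-\alpha N+\left(3\alpha-\tfrac32\alpha^2\right)(N-N_0)+\left(2\alpha-\tfrac32\alpha^2\right)(N_1-N).$$
Since $N_1=\sum_S\min(\nu_x,\nu_y)$, we have
$$(N-N_0)+(N_1-N)\le\sum_S(\nu_x+\nu_y-2)=r+s,$$
and \eqref{II} follows. \qed

\section{Solutions of $g_1(f_1(z))=g_2(f_2(z))$}
The following description is due to Engstrom \cite{e} and Ritt \cite{r} (see also \cite{sch} and \cite[Section 3]{p}). We denote by $T_n$ the Chebyshev polynomials.

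\begin{theorem}\label{ritt}
Suppose that $f_1,f_2$ have a common left multiple, and put $a=d_1/d$, $b=d_2/d$. Then \eqref{2} holds for some polynomials $g_1,g_2$ of degrees $b,a$. If $a>1$, they can be chosen so that, for a polynomial $W$ of degree $d$ and linear functions $\sigma_1,\sigma_2$, either
\begin{equation}\label{pow}
\begin{aligned}
f_1&=\sigma_1\circ z^a\circ W,& g_1&=z^cR^a(z)\circ\sigma_1^{-1},\\
f_2&=\sigma_2\circ z^cR(z^a)\circ W,\qquad& g_2&=z^a\circ\sigma_2^{-1},
\end{aligned}
\end{equation}
where $R$ is a polynomial and $0<c<a$, or
\begin{equation}\label{cheb}
\begin{aligned}
f_1&=\sigma_1\circ T_a\circ W,\qquad& g_1&=T_b\circ\sigma_1^{-1},\\
f_2&=\sigma_2\circ T_b\circ W,& g_2&=T_a\circ\sigma_2^{-1}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{lemma}\label{std}
If $f_1,f_2$ have a common left multiple, then every solution of \eqref{1} is standard, with $g_1,g_2$ as in theorem \ref{ritt}.
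\end{lemma}

\pr The curve $g_1(x)=g_2(y)$ is irreducible because $a,b$ are coprime. Hence it is the image of $z\mapsto(f_1(z),f_2(z))$, and on it the conditions $x\in K_1$ and $y\in K_2$ are equivalent. This gives \eqref{3} with $K_3=g_1\{K_1\}=g_2\{K_2\}$. \qed

We now express the existence of a common left multiple in terms of germs at infinity. This point of view is not new; see Lysenko \cite{ly}.

For a non-constant polynomial $f$, let $G_f$ be the group of conformal germs $\theta$ fixing $\infty$ such that $f\circ\theta=f$. The multiplier $\lim_{z\to\infty}\theta(z)/z$ is a homomorphism, and it is injective on every finite group of germs. It maps $G_f$ onto the group of roots of unity of degree $\deg f$.

For any polynomial $h$, the symmetric polynomials in the functions $h\circ\theta$, $\theta\in G_f$, are polynomials in $f$. Hence a non-constant $h$ is a left multiple of $f$ if and only if $G_f\subset G_h$. By L\"uroth's theorem, a common right factor $W$ of $f,g$ of maximal degree generates the field $\C(f,g)$. Therefore $G_f\cap G_g=G_W$.

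Write $G_i=G_{f_i}$. Let $Z_1$ be the centralizer of $G_2$ in $G_1$, and $Z_2$ the centralizer of $G_1$ in $G_2$. The rest of this section is symmetric in the two indices.

\begin{lemma}\label{cen}
There are decompositions $f_i=u_i\circ h_i$ such that $Z_i=G_{h_i}$ and each of the pairs $(f_1,h_2)$, $(h_1,f_2)$ has a common left multiple.
\end{lemma}

\pr The product $F=\prod_{\theta\in G_1}f_2\circ\theta$ is a left multiple of $f_1$, and it is invariant under $Z_2$. Let $h_2$ be a common right factor of $F$ and $f_2$ of maximal degree. Then $G_{h_2}=G_F\cap G_2\supset Z_2$. The opposite inclusion holds because $G_F$ is cyclic and contains $G_1$. The polynomial $h_1$ is constructed in the same way. \qed

Put $e_i=\deg h_i$ and $n_i=\deg u_i$, so that $d_i=n_ie_i$. In the next two lemmas we assume that
\begin{equation}\label{ass}
\begin{gathered}
f_1,f_2\text{ have no common left multiple}\\
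\text{and no common right factor of degree greater than one.}
\end{gathered}
\end{equation}
Then $n_1,n_2\ge2$ by lemma \ref{cen}. The group $Z_1G_2$ is finite, hence cyclic, and $Z_1\cap G_2$ is trivial. So $\GCD(e_1,d_2)=1$, and similarly $\GCD(e_2,d_1)=1$. It follows that $\GCD(n_1,n_2)=d$.

\begin{lemma}\label{small}
Either $e_1<n_2$ or $e_2<n_1$.
\end{lemma}

\pr Suppose not. By coprimality $e_1>n_2$ and $e_2>n_1$, so $f_1,f_2,h_1,h_2$ all have degree at least $3$.

For a polynomial of degree at least $3$, consider the mean values of $z$ and $z^2$ over a fiber, counted with multiplicities. They do not depend on the fiber, and they do not change when we pass to a left multiple. By lemma \ref{cen} they are the same for our four polynomials. After a translation they equal $0$ and some $v\in\C$. For $z^a$ and $T_a$ with $a\ge3$ the two means are $0,0$ and $0,1/2$.

Apply theorem \ref{ritt} to the pairs $(f_1,h_2)$ and $(h_1,f_2)$, each of which has coprime degrees. In both cases $W=\gamma z$, where $\gamma^2v=0$ for type \eqref{pow} and $\gamma^2v=1/2$ for type \eqref{cheb}.

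If $v\ne0$, both pairs are of type \eqref{cheb}. Then $f_1,f_2$ are linear functions of $T_{d_1}(\gamma z)$, $T_{d_2}(\gamma z)$ with the same $\gamma$, and this contradicts \eqref{ass}.

If $v=0$, both pairs are of type \eqref{pow}. Subtracting constants, we may assume that $f_i(0)=h_i(0)=0$, and so $u_i(0)=0$. Then in each pair one polynomial is a monomial, and the exponents occurring in either polynomial are congruent modulo the degree of the other one. For a primitive $e_1$-th root of unity $\varepsilon$ this gives
$$f_2(\varepsilon z)=\varepsilon^{d_2}f_2(z),\qquad h_2(\varepsilon z)=\varepsilon^{e_2}h_2(z).$$
Since $\varepsilon^{e_2}$ is again primitive, all exponents of $u_2$ are congruent to $n_2$ modulo $e_1$. As $n_2<e_1$, the polynomial $u_2$ is a monomial. Hence the exponents of $f_2$, like those of $h_2$, are congruent modulo $d_1$.

By symmetry, $u_1$ is a monomial and the exponents of $f_1$ are congruent modulo $d_2$. One of $h_1,f_2$ is a monomial, so one of $f_1,f_2$ is a monomial. Then $f_2^{d_1}$ or $f_1^{d_2}$ is a common left multiple, which again contradicts \eqref{ass}. \qed

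Set
$$M_1=\frac{\card (G_1G_2G_1)}{d_1},\qquad M_2=\frac{\card (G_2G_1G_2)}{d_2}.$$

\begin{lemma}\label{growth}
If $d_1/d$ and $d_2/d$ are at least $34$, then $M_2\ge5.2\,d_1/d$ or $M_1\ge5.2\,d_2/d$.
\end{lemma}

\pr Let $\varphi$ be Euler's function and $\psi(t)=\varphi(t)/t$. We first show that
\begin{equation}\label{M}
M_2\ge\frac{d_1}{d}\left(1+(n_2-1)\,\psi(n_1/d)\right).
\end{equation}
Let $\theta\in G_1$. Conjugation preserves multipliers, so $G_2\cap\theta^{-1}G_2\theta$ is the centralizer of $\theta$ in $G_2$. If $\theta$ generates $G_1/Z_1$, this centralizer is $Z_2$, and then $G_2\theta G_2$ consists of $n_2$ cosets of $G_2$.

Let $U\subset G_1$ be the subgroup of order $d$. Comparing multipliers, we see that elements of different classes modulo $U$ lie in different double cosets. There are $d_1/d$ classes. The group $G_1/UZ_1$ is cyclic of order $n_1/d$, and each of its generators lifts to a generator of $G_1/Z_1$. Hence the proportion of classes containing a generator of $G_1/Z_1$ is $\psi(n_1/d)$. This proves \eqref{M}. The same bound holds with the indices exchanged.

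Let $a\le b$ be the numbers $n_1,n_2$ in increasing order, and put $a_0=a/d$, $b_0=b/d$. By lemma \ref{small}, $\min(d_1,d_2)\le a(b-1)$, so
\begin{equation}\label{34}
a_0(b-1)\ge34 .
\end{equation}
We must show that $(b-1)\psi(a_0)\ge4.2$ or $(a-1)\psi(b_0)\ge4.2$.

Suppose that $(b-1)\psi(a_0)<4.2$. Since $a_0,b_0$ are coprime and $b\ge2$, we have $b-1\ge a_0$. Thus $\varphi(a_0)\le4$, that is, $a_0\in\{1,2,3,4,5,6,8,10,12\}$. For $a_0=1,2,3,4,5$ we get $b-1\le4,8,6,8,5$ respectively, contrary to \eqref{34}. In the remaining cases $d=1$, and $(a,b)$ is one of
$$(6,7),\ (6,11),\ (6,13),\ (8,9),\ (10,11),\ (12,13).$$
For each of these pairs $(a-1)\psi(b)\ge30/7>4.2$. \qed

\section{Solutions of $f_1^{-1}\{K_1\}=f_2^{-1}\{K_2\}=K$}
We begin with a reduction used in both proofs. Suppose that a solution of \eqref{1} is not standard. By lemma \ref{std}, the polynomials $f_1,f_2$ have no common left multiple. Write $f_i=\tilde f_i\circ W$ with $W$ of maximal degree. Then $\tilde f_1,\tilde f_2$ satisfy \eqref{ass}, and they satisfy \eqref{1} with the same $K_1,K_2$ and with $W\{K\}$ in place of $K$. Moreover, $\card W\{K\}\ge\card K/\deg W$. So in theorems \ref{t1} and \ref{t2} we may assume that \eqref{ass} holds.

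By \cite[Theorem 1]{p}, the set $K$ is then finite and $\card K<d_1d_2/d$. Together with \eqref{card} this gives
\begin{equation}\label{lcm}
k_2\le d_1/d,\qquad k_1\le d_2/d .
\end{equation}

\noindent{\it Proof of theorem \ref{t1}.} Assume \eqref{ass} and $\card K\ge34d_2$. Then $k_1,k_2\ge34$. By \eqref{lcm} and lemma \ref{growth}, either $M_2\ge5.2k_2$ or $M_1\ge5.2k_1$. Put $(f,g,B)=(f_1,f_2,K_2)$ in the first case, and $(f,g,B)=(f_2,f_1,K_1)$ in the second. Let $l=\card B$ and $\kappa=1+\deg f/\deg g$. Since $l\deg g\ge\card K\ge34\deg f$, we have
\begin{equation}\label{kap}
l\ge34,\qquad \frac{\kappa}{l}\le\frac1l+\frac1{34}.
\end{equation}

Let $\Gamma_0$ be the reduced image of the curve $f(z)=f(w)$ under the map $(x,y)=(g(z),g(w))$. For large $z$, the points of $\Gamma_0$ over $x=g(z)$ have $y=g(\theta(z))$ with $\theta\in G_fG_g$. Two germs $\theta$ give the same function $g\circ\theta$ exactly when they lie in the same coset $G_g\theta$. Hence the degree of $x$ on $\Gamma_0$ is $M_2$ in the first case and $M_1$ in the second. In either case it is at least $5.2l$.

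Every union $\Gamma$ of components of $\Gamma_0$ is adapted to $B\times B$. Indeed, $y/x$ has a finite non-zero limit on each branch at infinity. At the finite points we have
$$x\in B\iff z\in K\iff w\in K\iff y\in B,$$
because $K$ is a union of fibers of $f$. Let $n$ be the common degree of $x,y$ on $\Gamma$. In the notation of section 2, write $r=s=\rho n$ and $q_x=q_y=\tau n$. We claim that
\begin{equation}\label{ram}
\rho+\tau\le\kappa .
\end{equation}

It is enough to check this for irreducible $\Gamma$. Let $Y$ be the normalization of a component of $f(z)=f(w)$ lying over $\Gamma$, and let $t$ be the common degree of $z,w$ on $Y$. At a finite point of $Y$, the local degree of $z$ is at most the local degree of $f$ at $w$. So $z$ has at most $t(\deg f-1)$ finite critical points on $Y$. Therefore $x=g(z)$, whose degree on $Y$ is $t\deg g$, has at most $t(\deg f+\deg g-2)$ finite critical points there. The ratio of the number of finite critical points of $x$ to its degree can only decrease when we pass from $Y$ to $\tilde\Gamma$. This proves \eqref{ram}.

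We now choose $\Gamma$ and $\alpha$. If $\Gamma_0$ has a component with $n\ge5.2l$, we take this component and $\alpha=3.12\,l/n$. Otherwise some union of components has $5.2l\le n\le10.4l$, and we take this union and $\alpha=3/5$. In both cases proposition \ref{grid} applies, $\alpha\le3/5$, and the number $\beta=\alpha n/l$ satisfies
$$3.12\le\beta\le6.24 .$$

For this curve we have $j=1$ and
$$N=(l-\rho)n,\qquad \chi=(l-1+\tau)n,\qquad q=2\tau n,\qquad n^2-\frac{N^2}{l^2}\le\frac{2\rho n^2}{l}.$$
Dividing \eqref{II} by $l^2$, we obtain
$$
0\le\frac{\beta^2\rho}{l}+\frac{3\alpha\beta}{2}\cdot\frac{l-1-\tau-2\rho}{l}-\beta\cdot\frac{2l-1-3\tau-7\rho}{l}+2-\frac4l+\frac5{l^2}.
$$
The number $l-1-\tau-2\rho$ is positive by \eqref{kap} and \eqref{ram}, so we may replace $3\alpha/2$ by $0.9$. Using \eqref{kap} and \eqref{ram} again, we get
\begin{align*}
0&\le2-1.1\beta+\frac{(\beta^2+5.2\beta)\rho+2.1\beta\tau+0.1\beta-4}{l}+\frac5{l^2}\\
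&\le2-1.1\beta+\frac{\beta^2+5.2\beta}{34}+\frac{\beta^2+5.3\beta-4}{l}+\frac5{l^2}\\
&\le\frac1{34}\left(2\beta^2-26.9\beta+64.15\right).
\end{align*}
The last expression is convex in $\beta$, and it is negative at $\beta=3.12$ and at $\beta=6.24$. This contradiction proves the first assertion. The second one follows from \eqref{card}. \qed

\noindent{\it Proof of theorem \ref{t2}.} Assume \eqref{ass}, and write $m=d_1\ge1000$, $n=d_2$, $k=k_1$, $l=k_2$. By theorem \ref{t1}, $l\le34$. The map $z\mapsto(f_1(z),f_2(z))$ is birational onto an irreducible curve $\Gamma$, which is adapted to $K_1\times K_2$. For this curve
$$N=\card K,\qquad \chi=N-1,\qquad q=m+n-2-r-s .$$
Put
$$c=1-\frac2k-\frac2l,\qquad \omega=\left(1-\frac1k\right)r+\left(1-\frac1l\right)s .$$
Since $km=N+r$ and $ln=N+s$, we have $\chi-2q\ge cN+2\omega$. Since $(l-1)n<N$, we also have
$$(k-1)(l-1)\left(mn-\frac{N^2}{kl}\right)=\left(1-\frac1k\right)\left(1-\frac1l\right)(Ns+rln)\le N\omega .$$

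Apply \eqref{I} with
$$\alpha=\frac{4(k-1)(l-1)}{N}<\frac{4(l-1)}{m}<1,$$
use $\chi-q\le N$, and divide by $\alpha N$. The terms containing $\omega$ cancel, and we are left with
\begin{equation}\label{fin}
c-\frac{\Lambda}{4}\le\frac{3\alpha}{2}<\frac{6(l-1)}{m},\qquad\text{where}\quad\Lambda=\frac{(k-2)(l-2)+j}{(k-1)(l-1)} .
\end{equation}
By \eqref{card}, $n/m<k/(l-1)$. Hence $j\le(k+l-2)/(l-1)$ and
$$\Lambda\le1-\frac1{l-1}+\frac1{(l-1)^2}-\frac{l-3}{(k-1)(l-1)} .$$
Recalling that $k\ge l$, we obtain from \eqref{fin} the following bounds.
$$
\begin{array}{l|c|c|c|c}
 & c\ge & \Lambda\le & c-\Lambda/4\ge & m<\\ \hline
l=3,\ k\ge15 & 1/5 & 3/4 & 1/80 & 960\\
l=4,\ k\ge7 & 3/14 & 7/9 & 5/252 & 908\\
l=5,\ k=5 & 1/5 & 11/16 & 9/320 & 854\\
l=5,\ k\ge6 & 4/15 & 13/16 & 61/960 & 378\\
6\le l\le34 & 1-4/l & 1 & 3/4-4/l & 360
\end{array}
$$
In the last row we used that $24l(l-1)\le360(3l-16)$ for $6\le l\le40$. Each row contradicts $m\ge1000$. \qed

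\noindent{\it Proof of corollary \ref{c1}.} By \eqref{card}, $k_1d_1\ge\card K>2d_2\ge14d_1$. So $k_1\ge15$, and theorem \ref{t2} applies. \qed

\section{Solutions of $f_1^{-1}\{T\}=f_2^{-1}\{T\}=K$}
{\it Proof of theorem \ref{t3}.} We may assume that $d_1\le d_2$. By theorem \ref{t1} and lemma \ref{std},
$$T=g_1^{-1}\{K_3\}=g_2^{-1}\{K_3\},$$
with $g_1,g_2$ as in theorem \ref{ritt}. If $a=1$, then $f_2=g\circ f_1$ and $g^{-1}\{T\}=T$ for some polynomial $g$. Since $\card T>(\card T-1)\deg g$, this polynomial is linear, as required. It remains to exclude $1<a<b$.

Suppose that \eqref{pow} holds. Let $t$ be the number of non-zero points of $K_3$, and let $\epsilon=1$ if $0\in K_3$ and $\epsilon=0$ otherwise. The polynomial $z^cR^a(z)$ has at most $\deg R=\lfloor b/a\rfloor$ critical points outside its zero fiber. Therefore
\begin{equation}\label{cnt}
at+\epsilon=\card T\ge bt-\lfloor b/a\rfloor+\epsilon .
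\end{equation}
As $t\ge1$ and $a,b$ are coprime, this forces $b=a+1$, $t=1$, $a\ge34$, and equality in \eqref{cnt}. So the non-zero point of $K_3$ is a critical value of $zR^a(z)$, where $\deg R=1$. Then $R(0)\ne0$, the zero fiber has two points, and equality in \eqref{cnt} requires $\epsilon=0$.

Thus $T$ is the vertex set of a regular $a$-gon. After rescaling we obtain an identity
$$z(z-1)^a-y=(z-z_1)\left((z-z_0)^a-y'\right),\qquad y'\ne0 .$$
The second derivative has degree $a-1$ and is divisible both by $(z-1)^{a-2}$ and by $(z-z_0)^{a-2}$, so $z_0=1$. The identity becomes $z_1(z-1)^a=y-y'(z-z_1)$, which is impossible.

Suppose now that \eqref{cheb} holds. The fibers of $T_n$ over $1$ and $-1$ have $\lfloor n/2\rfloor+1$ and $\lceil n/2\rceil$ points, and all other fibers have $n$ points. Hence $T_a^{-1}\{K_3\}$ and $T_b^{-1}\{K_3\}$ can have the same cardinality only if $b=a+1$ and $K_3$ is $\{1\}$ or $\{-1\}$. The even one of the numbers $a,b$ shows that $T$ is centrally symmetric. The odd one, say $n\ge5$, shows that $T$ is similar to $\{\cos(2\pi i/n):0\le i<n/2\}$. This set is not centrally symmetric, because its two outer gaps have the different lengths $2\sin^2(\pi/n)$ and $2\sin(\pi/n)\sin(2\pi/n)$. \qed

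\noindent{\it Proof of theorem \ref{t4}.} Let $U_n$ be the Chebyshev polynomials of the second kind. Put $u=(m+1)/(m-1)$ and
$$P=U_m-u^2U_{m-2},\qquad Q=T_{m+1}-u^2T_{m-1}.$$
For $z=\cos\theta$ we have $Q\pm iP\sin\theta=e^{\pm i(m+1)\theta}-u^2e^{\pm i(m-1)\theta}$. Multiplying these two equalities gives
\begin{equation}\label{pell}
Q^2-(u^2-1)^2=(z^2-1)(P^2-4u^2).
\end{equation}
Furthermore $P(1)=(m+1)(1-u)=-2u$, and $P$ is even or odd. So $\pm1$ are roots of $P^2-4u^2$. By \eqref{pell}, the polynomials $f_1=P/(2u)$ and $f_2=Q/(u^2-1)$ satisfy \eqref{1} with $K_1=K_2=\{-1,1\}$.

To see that $\card K=2m$, let $z$ be a multiple root of $P^2-4u^2$. By \eqref{pell}, the derivative $Q'=(m+1)(U_m-uU_{m-2})$ vanishes at $z$. Together with $P(z)=\pm2u$ this gives
$$\left(U_{m-2}(z),U_m(z)\right)=\pm(m-1,m+1).$$
The identities $U_{m-1}^2=1+U_mU_{m-2}$ and $2zU_{m-1}=U_m+U_{m-2}$ now show that $z=\pm1$. But $\pm1$ are simple roots, since
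$$P'(1)=\frac{2m^2(m+1)}{3(m-1)}\ne0 .$$

Finally, suppose that this solution is standard. By lemma \ref{std}, a two-point set is then a full preimage under $z^m$ or under $T_{m+1}$. A non-empty preimage under $z^m$ has one point or at least $m$ points, and a non-empty preimage under $T_{m+1}$ has at least $(m+1)/2$ points. For $m\ge4$ this is a contradiction. \qed

\end{document}
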